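\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Dual Bounds via Truncated Bessel Functions]{Dual Linear Programming Bounds for Sphere Packing via Truncated Bessel Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li proved that the Cohn-Elkies bound exceeds the density of the best known sphere packing in every dimension $3\le d\le 13$ other than 8, and that it is not sharp for $d=3$, 4, and 5.
In each of these three dimensions, the proof is a computer-generated solution of a linear program with thousands of variables.
We give a short proof of the same theorem, with constants at least as good in every dimension.
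For $3\le d\le 7$ the certificate consists of at most nine numbers, and it is verified from fewer than forty values of one explicit function of one variable.
The resulting bounds also prove non-sharpness for $d=6$ and 7.
\end{abstract}

\maketitle

\section{Introduction}
How much of $\R^d$ can be filled by non-overlapping balls of equal size?
Beyond the plane, the answer is known for $d=3$ by work of Hales \cite{hales}, for $d=8$ by work of Viazovska \cite{viazovska}, and for $d=24$ by work of Cohn, Kumar, Miller, Radchenko, and Viazovska \cite{ckmrv}.
The last two proofs show that the linear programming bound of Cohn and Elkies \cite{ce} is attained by a lattice.
In all other dimensions $d>2$ this bound is expected to be strictly larger than the optimal density.
To prove that, one needs a \emph{dual bound}, meaning a lower bound on the value of the linear program, which exceeds some independent upper bound on the density.

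Cohn and Triantafillou \cite{ct} built dual bounds from modular forms.
Together with the three-point upper bounds of Cohn, de Laat, and Salmon \cite{cdls}, these give non-sharpness for $d=12$ and 16.
De Courcy-Ireland, Dostert, and Viazovska \cite{ddv} handled $d=6$ in the same way, using a 44-dimensional space of modular forms and several days of computation.
Li \cite{li} instead reduced the problem to a finite linear program on $(\Z/m\Z)^d$.
This proved non-sharpness for $d=3$, 4, and 5, and separated the Cohn-Elkies bound from the best known packing for all $3\le d\le 13$ except $d=8$.
Li's certificates for $d=3,\dots,7$ are vectors of length 3654, 3876, 6188, 924, and 330, whose discrete Fourier transforms are checked by interval arithmetic.
Huang et al.\ \cite{epi} recently used further computer-found certificates to raise the constants for $d=9$, 10, 11, and 13, obtaining non-sharpness for $d=10$ and 11; we do not reprove those improvements.

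We give a proof of Li's theorem that fits on the printed page.
The difficulty lies in dimensions 3, 4, and 5, where Li's constants are within 2\% of the numerical optimum, so that a certificate has to be nearly optimal.
We obtain one by integrating an auxiliary function against the constant $1$ plus two radial Bessel functions, and truncating the integral to a ball.
What remains is to bound a single band-limited function of one variable, and such a function is controlled by its values at the integers.
The proof thus still contains a finite numerical check, but that check is one small table, and each entry comes from a closed formula.
It also gives a much shorter proof of the theorem of \cite{ddv}, as well as non-sharpness for $d=7$, which appears to be new.

The closest earlier constructions are those of Torquato and Stillinger \cite{ts06}, whose dual solutions consist of a mass on one sphere and a constant density outside a larger sphere.
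Scardicchio, Stillinger, and Torquato \cite{sst} added a second sphere, Vanoni, Guo, and Torquato \cite{vgt} used many, and a damped oscillating density appears in \cite{ts02}.
We keep this framework, but let the density oscillate like a sum of Bessel functions.
This puts mass on spheres in Fourier space as well, as the modular form solutions do, and two such spheres turn out to be enough.
In dimensions 9 through 13 we use certificates due to Li, and only shorten their verification.

Section~\ref{sec:prelim} fixes notation and states the theorem.
Section~\ref{sec:bessel} proves the dual bound, and Section~\ref{sec:verify} gives two tools for checking its hypotheses.
We treat $3\le d\le 7$ in Section~\ref{sec:low} and $9\le d\le 13$ in Section~\ref{sec:high}, and close with two questions in Section~\ref{sec:conclusion}.

\section{The Cohn-Elkies linear program}\label{sec:prelim}
Let $B$ be the unit ball in $\R^d$ and $v_d$ its volume.
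The \emph{center density} $\delta_d$ is the largest number of centers per unit volume in a packing of unit balls.
We use the Fourier transform $\widehat f(y)=\int f(x)e^{-2\pi i\langle x,y\rangle}dx$, and for radial $f$ we write $f(t)$ for the value at radius $t$.

Given $r>0$, an \emph{auxiliary function} is a radial, smooth, rapidly decreasing $f:\R^d\to\R$ with
\[
\widehat f(0)\ge 1,\qquad \widehat f\ge 0,\qquad f(x)\le 0\ \text{ for } |x|\ge r.
\]
Since $\widehat f\geq 0$, it is integrable, with integral $f(0)$.
The \emph{Cohn-Elkies bound} $L_d$ is the infimum of $(r/2)^df(0)$ over all auxiliary functions.
By scaling it does not depend on $r$, and $\delta_d\le L_d$ by \cite{ce}.

\begin{theorem}\label{thm:main}
We have
\[
L_3>0.1841,\quad L_4>0.1292,\quad L_5>0.0984,\quad L_6>0.0796,\quad L_7>0.0680.
\]
Moreover, $L_{10},L_{12}\ge \frac1{24}$, and $L_d\ge\frac1{2(d+1)}$ for every odd $d\ge5$.
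\end{theorem}

Theorem~\ref{thm:main} contains every dual bound in \cite{li}.
Its second sentence is exactly as in that paper, and Table~\ref{tab:compare} gives the comparison for the first.
The table also shows that $L_d$ exceeds the center density of the best known packing for $3\le d\le 13$, $d\ne 8$, and that $L_d>\delta_d$ for $3\le d\le7$.
As in \cite{li}, this last deduction uses the upper bounds on $\delta_d$ from \cite{cdls}.
The proof of Theorem~\ref{thm:main} itself uses only classical facts about Fourier transforms, Bessel functions, and interpolation.

\begin{table}[ht]
\centering
\begin{tabular}{lccccc}
\toprule
$d$ & 3 & 4 & 5 & 6 & 7\\
\midrule
Best known packing & $2^{-5/2}$ & $2^{-3}$ & $2^{-7/2}$ & $2^{-3}3^{-1/2}$ & $2^{-4}$\\
Upper bound on $\delta_d$ \cite{cdls} & 0.18389 & 0.12891 & 0.09740 & 0.07940 & 0.06798\\
Dual bound in \cite{li} & 0.18398089 & 0.12914461 & 0.09826308 & 0.07632412 & 0.06374745\\
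Theorem~\ref{thm:main} & 0.1841 & 0.1292 & 0.0984 & 0.0796 & 0.0680\\
\midrule
$d$ & 9 & 10 & 11 & 12 & 13\\
\midrule
Best known packing & $2^{-9/2}$ & $5/128$ & $9/256$ & $1/27$ & $9/256$\\
\cite{li} and Theorem~\ref{thm:main} & $1/20$ & $1/24$ & $1/24$ & $1/24$ & $1/28$\\
\bottomrule
\end{tabular}
\medskip
\caption{Center densities and dual bounds.}\label{tab:compare}
\end{table}

\section{Dual bounds from truncated Bessel functions}\label{sec:bessel}
Let $\psi_d(z)$ be the average of $\cos(z\omega_1)$ over unit vectors $\omega\in\R^d$.
With $\nu=d/2-1$, we have
\[
\psi_d(z)=\Gamma(d/2)\,(2/z)^{\nu}J_\nu(z),\qquad \psi_d'(z)=-\frac zd\,\psi_{d+2}(z).
\]
These functions can be evaluated from
\[
\psi_1=\cos z,\quad \psi_2=J_0(z),\quad \psi_3=\frac{\sin z}z,\quad \psi_4=\frac{2J_1(z)}z,\quad
\psi_{d+2}=\frac{d(d-2)}{z^2}\,(\psi_d-\psi_{d-2}).
\]
For an auxiliary function $f$, the Fourier transform and its inverse take the form
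\begin{equation}\label{eq:hankel}
\widehat f\Big(\frac{\kappa}{2\pi}\Big)=\int_{\R^d}f(x)\,\psi_d(\kappa|x|)\,dx,\qquad
f(t)=\int_{\R^d}\widehat f(y)\,\psi_d(2\pi t|y|)\,dy.
\end{equation}

Choose finitely many radii $r_\ell\in[r,1]$ with weights $a_\ell\ge0$, and finitely many frequencies $\kappa_i>0$ with weights $M_i\ge0$.
Define
\begin{align*}
\rho(t)&=1+\sum_iM_i\,\psi_d(\kappa_it),\\
\Phi(z)&=\Big(\frac2r\Big)^d\bigg(\frac1{v_d}\int_B\rho(|x|)\,\psi_d(z|x|)\,dx-\sum_\ell a_\ell\,\psi_d(r_\ell z)\bigg).
\end{align*}
The next result is weak duality, in the sense of Cohn \cite{cohn} and Torquato and Stillinger \cite{ts06}, for these data.

\begin{theorem}\label{thm:dual}
If $\rho(t)\ge0$ for all $t\ge1$, and $\Phi(z)\le H$ for all $z\ge0$, then $L_d\ge 1/(v_dH)$.
\end{theorem}
\begin{proof}
Every auxiliary function $f$ satisfies
\begin{align*}
1\le\widehat f(0)\le\int_{\R^d}f(x)\rho(|x|)\,dx
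&\le\int_Bf(x)\rho(|x|)\,dx-v_d\sum_\ell a_\ell f(r_\ell)\\
&=v_d\Big(\frac r2\Big)^d\int_{\R^d}\widehat f(y)\,\Phi(2\pi|y|)\,dy
\le v_dH\Big(\frac r2\Big)^df(0).
\end{align*}
The second inequality uses the first formula in \eqref{eq:hankel} and $\widehat f\ge0$.
The third holds because $f\rho\le0$ outside $B$ and $f(r_\ell)\le0$.
The equality is the second formula in \eqref{eq:hankel}, and the last inequality again uses $\widehat f\ge0$.
\end{proof}

The function $\Phi$ has a closed form.
Since $\psi_d(\kappa|x|)$ is an eigenfunction of the Laplacian with eigenvalue $-\kappa^2$, Green's identity on $B$ evaluates the integral (this is Lommel's integral), and we get
\begin{equation}\label{eq:closed}
\Big(\frac r2\Big)^d\Phi(z)=\psi_{d+2}(z)
+\sum_iM_i\,\frac{\kappa_i^2\psi_{d+2}(\kappa_i)\,\psi_d(z)-\psi_d(\kappa_i)\,z^2\psi_{d+2}(z)}{\kappa_i^2-z^2}
-\sum_\ell a_\ell\,\psi_d(r_\ell z).
\end{equation}
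For odd $d$ this involves nothing beyond sines and cosines.

\section{Verifying dual bounds}\label{sec:verify}
Large arguments are handled by the classical inequality $J_\nu(z)^2\le 2/(\pi\sqrt{z^2-\nu^2})$, valid for $z>\nu\ge\frac12$ \cite[\S13.74]{watson}.
For $d\ge3$ and $z>\nu$ it gives
\begin{equation}\label{eq:envelope}
|\psi_d(z)|\le E_d(z):=\sqrt{2/\pi}\;\Gamma(d/2)\,(2/z)^\nu\,(z^2-\nu^2)^{-1/4},
\end{equation}
and $E_d$ is decreasing.
Applying this to each term of \eqref{eq:closed}, we find that for $z>\max_i\kappa_i$, wherever the envelopes are defined, $|\Phi(z)|\le\Phi^*(z)$ with
\begin{equation}\label{eq:tail}
\begin{split}
\Big(\frac r2\Big)^d\Phi^*(z)=E_{d+2}(z)
&+\sum_iM_i\,\frac{\kappa_i^2|\psi_{d+2}(\kappa_i)|\,E_d(z)+|\psi_d(\kappa_i)|\,z^2E_{d+2}(z)}{z^2-\kappa_i^2}\\
&+\sum_\ell a_\ell\,E_d(r_\ell z).
\end{split}
\end{equation}
Every term here decreases in $z$, so one value $\Phi^*(Z)$ bounds $|\Phi|$ on all of $[Z,\infty)$.

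On $[0,Z]$ it suffices to know $\Phi$ approximately at the integers.
For a sequence $u$, write $(\Delta u)_j=u_{j+1}-2u_j+u_{j-1}$ and
\[
T_j(u)=|u_j|+\frac{|(\Delta u)_j|}6+\frac{|(\Delta^2u)_j|}{30}+\frac{|(\Delta^3u)_j|}{140}.
\]

\begin{lemma}\label{lem:sample}
Let $Z$ be a positive integer, and suppose that $|\Phi(j)-u_j|\le\eta$ for all integers $j$ with $|j|\le Z+3$.
Suppose also that
\[
H\ge\frac{936}{935}\Big(\max_{0\le j\le Z}T_j(u)+\frac83\,\eta\Big)
\]
and that $|\Phi|\le H$ on $[Z,\infty)$.
Then $|\Phi|\le H$ on $\R$.
\end{lemma}
\begin{proof}
By its definition, $\Phi(z)$ is the integral of $\cos(zx_1)$ against a finite signed measure on the closed unit ball.
Hence it is even, bounded on $\R$, and entire of exponential type at most $1$.
Put $N=\sup_\R|\Phi|$.
Bernstein's inequality \cite[Chapter 11]{boas} gives $|\Phi^{(8)}|\le N$ on $\R$.

Fix an integer $0\le j<Z$ and $t\in[0,1]$, and let $P$ be the polynomial of degree at most $7$ that agrees with $\Phi$ at $j-3,\dots,j+4$.
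The Lagrange remainder formula gives
\[
|\Phi(j+t)-P(j+t)|\le\frac{N}{8!}\prod_{i=0}^{3}(t+i)(1-t+i)\le\frac N{8!}\Big(\frac12\cdot\frac32\cdot\frac52\cdot\frac72\Big)^2\le\frac N{936}.
\]
In Everett's form \cite[\S25.2]{as}, the interpolating polynomial is
\[
P(j+t)=\sum_{m=0}^3\bigg[\binom{1-t+m}{2m+1}(\Delta^m\Phi)_j+\binom{t+m}{2m+1}(\Delta^m\Phi)_{j+1}\bigg].
\]
Now
\[
\bigg|\binom{t+m}{2m+1}\bigg|=\frac{t\prod_{i=1}^m(i^2-t^2)}{(2m+1)!}\le t\,\frac{m!^2}{(2m+1)!},
\]
and the last fraction equals $1,\frac16,\frac1{30},\frac1{140}$ for $m=0,1,2,3$.
Therefore
\[
|P(j+t)|\le(1-t)\,T_j(\Phi)+t\,T_{j+1}(\Phi).
\]
Replacing $\Phi$ by $u$ changes each $T_j$ by at most $(1+\frac46+\frac{16}{30}+\frac{64}{140})\eta\le\frac83\eta$.
It follows that $|\Phi|\le\frac{935}{936}H+\frac1{936}N$ on $[0,Z]$.
Thus $N\le\max(H,\frac{935}{936}H+\frac1{936}N)$, which forces $N\le H$.
\end{proof}

\section{Dual bounds in dimensions 3 through 7}\label{sec:low}
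We use two frequencies and at most three radii, with $r_1=r$ and $r_3=1$.
The parameters are in Table~\ref{tab:param}.
They were found by placing $\kappa_1/2\pi$ and $\kappa_2/2\pi$ near the first two expected roots of an optimal $\widehat f$, and then adjusting everything until $\Phi$ was nearly constant on a long initial interval.
The proof does not depend on how they were found.

\begin{table}[ht]
\centering
\begin{tabular}{c|cc|cc|c|cc|cc}
\toprule
$d$ & $r_1=r$ & $a_1$ & $r_2$ & $a_2$ & $a_3$ & $\kappa_1$ & $M_1$ & $\kappa_2$ & $M_2$\\
\midrule
3 & $2/3$ & 0.6317 & -- & 0 & 0.0409 & 12.23 & 13 & 19.9 & 7.7\\
4 & 0.7 & 0.60562 & -- & 0 & 0.0185 & 12.93 & 25.2 & 19.9 & 27.6\\
5 & 0.64 & 0.30832 & 0.945 & 0.6847 & 0.15756 & 15.56 & 47.5 & 23.3 & 126\\
6 & 0.645 & 0.2281 & 0.935 & 0.85314 & 0.17506 & 16.79 & 83.3 & 24.55 & 352\\
7 & 0.65 & 0.16818 & 0.925 & 0.91621 & 0.16992 & 17.98 & 140.5 & 25.75 & 840\\
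\bottomrule
\end{tabular}
\medskip
\caption{The five certificates. All entries are exact.}\label{tab:param}
\end{table}

\begin{lemma}\label{lem:rho}
For each row of Table~\ref{tab:param}, we have $\rho(t)\ge0$ for all $t\ge1$.
\end{lemma}
\begin{proof}
For $d=3$ we have $t\rho(t)=t+\alpha\sin(12.23t)+\beta\sin(19.9t)$, where $0<\alpha<1.063$ and $0<\beta<0.387$.
This is positive for $t\ge1.45$.
On $[1,1.3]$ the first sine is at least $-0.34$, and on $[1.3,1.45]$ the second is at least $-0.55$.
These bounds give positivity on both intervals.

For $4\le d\le7$, split $[1,\infty)$ at the point $t_0$ given below.
\[
\begin{array}{l|cccc}
d & 4 & 5 & 6 & 7\\ \hline
t_0 & 1.25 & 1.14 & 1.09 & 1.04\\
M_1E_d(\kappa_1t_0)+M_2E_d(\kappa_2t_0)\le & 0.98 & 0.99 & 0.98 & 0.99\\
\text{third zero of }J_{d/2}\approx & 11.62 & 12.32 & 13.02 & 13.70\\
\text{fifth zero of }J_{d/2}\approx & 17.96 & 18.69 & 19.41 & 20.12\\
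M_1\min\big(\psi_d(\kappa_1),\psi_d(\kappa_1t_0)\big)\ge & -0.34 & -0.23 & -0.13 & -0.01\\
M_2E_d(\kappa_2)\le & 0.50 & 0.70 & 0.76 & 0.74
\end{array}
\]
For $t\ge t_0$, the first row of inequalities and \eqref{eq:envelope} give $\rho(t)>0$.
The local minima of $\psi_d$ on $(0,\infty)$ are the odd-numbered positive zeros of $J_{d/2}$, which are tabulated in \cite[Chapters 9 and 10]{as}.
The interval $[\kappa_1,\kappa_1t_0]$ lies between the third and the fifth, so on $[1,t_0]$ the term $M_1\psi_d(\kappa_1t)$ is smallest at an endpoint.
The last two rows therefore give $\rho(t)>0$ on $[1,t_0]$ as well.
\end{proof}

\begin{table}[ht]
\centering
\small
\begin{tabular}{r|rrrrr||r|rrrrr}
\toprule
$j$ & $d=3$ & $d=4$ & $d=5$ & $d=6$ & $d=7$ & $j$ & $d=3$ & $d=4$ & $d=5$ & $d=6$ & $d=7$\\
\midrule
0 & 1290 & 1564 & 1923 & 2424 & 3097 & 19 & 504 & 909 & 1899 & 2401 & 3063\\
1 & 1289 & 1563 & 1923 & 2424 & 3099 & 20 & $-18$ & 372 & 1878 & 2374 & 3084\\
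2 & 1287 & 1560 & 1923 & 2423 & 3102 & 21 & $-455$ & $-120$ & 1817 & 2339 & 3047\\
3 & 1287 & 1559 & 1923 & 2423 & 3102 & 22 & $-614$ & $-370$ & 1683 & 2313 & 2967\\
4 & 1290 & 1562 & 1922 & 2424 & 3099 & 23 & $-404$ & $-277$ & 1454 & 2295 & 2909\\
5 & 1293 & 1564 & 1921 & 2424 & 3094 & 24 & 95 & 91 & 1128 & 2239 & 2931\\
6 & 1293 & 1564 & 1921 & 2425 & 3094 & 25 & 638 & 511 & 747 & 2069 & 3011\\
7 & 1291 & 1562 & 1922 & 2424 & 3098 & 26 & 936 & 726 & 392 & 1722 & 3022\\
8 & 1289 & 1562 & 1924 & 2422 & 3103 & 27 & 812 & 589 & 158 & 1206 & 2785\\
9 & 1291 & 1564 & 1925 & 2421 & 3104 & 28 & 303 & & 102 & 629 & 2190\\
10 & 1290 & 1561 & 1925 & 2422 & 3101 & 29 & $-349$ & & 203 & 162 & 1311\\
11 & 1280 & 1542 & 1922 & 2422 & 3100 & 30 & $-825$ & & 354 & $-56$ & 403\\
12 & 1259 & 1504 & 1918 & 2420 & 3102 & 31 & $-899$ & & 408 & $-11$ & $-225$\\
13 & 1237 & 1466 & 1912 & 2412 & 3099 & 32 & & & 261 & 162 & $-394$\\
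14 & 1235 & 1458 & 1907 & 2401 & 3080 & 33 & & & $-69$ & 257 & $-176$\\
15 & 1255 & 1495 & 1903 & 2392 & 3042 & 34 & & & $-436$ & 132 & 148\\
16 & 1261 & 1541 & 1901 & 2393 & 3002 & 35 & & & $-636$ & $-180$ & 276\\
17 & 1178 & 1513 & 1901 & 2402 & 2989 & 36 & & & & $-485$ & 88\\
18 & 932 & 1315 & 1902 & 2409 & 3017 & & & & & & \\
\bottomrule
\end{tabular}
\medskip
\caption{The values $1000\,\Phi(j)$, correct to within $0.6$ for $d\le4$ and to within $1$ for $d\ge5$.}\label{tab:values}
\end{table}

Table~\ref{tab:values} lists the values of $\Phi$ that we need.
Each is a direct evaluation of \eqref{eq:closed} in ordinary decimal arithmetic, with the values of $\psi_d$ carried to about eight places.
For example, when $d=3$ the five terms of \eqref{eq:closed} give
\[
\Phi(5)\approx 27\,(-0.057054+0.054280+0.006707+0.036115+0.007844)\approx1.2931.
\]

\begin{proof}[Proof of the first sentence of Theorem~\ref{thm:main}]
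Let $u_j=u_{-j}$ be the entry in row $j$ of Table~\ref{tab:values}, divided by $1000$.
Taking differences in that table and evaluating \eqref{eq:tail} once gives the following.
\[
\begin{array}{l|ccccc}
d & 3 & 4 & 5 & 6 & 7\\ \hline
Z & 28 & 24 & 32 & 33 & 33\\
\Phi^*(Z)\le & 1.26 & 1.53 & 1.91 & 2.26 & 3.01\\
\text{index of the largest }T_j(u) & 5 & 9 & 10 & 6 & 9\\
\max_{0\le j\le Z}T_j(u)\le & 1.2937 & 1.5651 & 1.9258 & 2.4256 & 3.1050\\
\eta & 0.0006 & 0.0006 & 0.001 & 0.001 & 0.001\\
H & 1.2967 & 1.5684 & 1.9306 & 2.4309 & 3.1111\\
v_d & 4\pi/3 & \pi^2/2 & 8\pi^2/15 & \pi^3/6 & 16\pi^3/105\\
1/(v_dH)> & 0.1841 & 0.1292 & 0.0984 & 0.0796 & 0.0680
\end{array}
\]
In each column, $H$ satisfies the hypotheses of Lemma~\ref{lem:sample}, so $\Phi\le H$.
By Lemma~\ref{lem:rho} and Theorem~\ref{thm:dual}, we conclude that $L_d\ge1/(v_dH)$.
\end{proof}

\section{Dual bounds in odd dimensions and in dimensions 10 and 12}\label{sec:high}
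The remaining bounds need no numerical work.
For an auxiliary function $f$, a lattice $\Lambda$ with dual lattice $\Lambda^*$, and $\xi\in\R^d$, Poisson summation gives
\begin{equation}\label{eq:poisson}
\sum_{x\in\Lambda}f(x)\cos2\pi\langle x,\xi\rangle=\frac1{\operatorname{vol}(\R^d/\Lambda)}\sum_{y\in\Lambda^*}\widehat f(y+\xi).
\end{equation}
(The periodization of $f(x)e^{-2\pi i\langle x,\xi\rangle}$ is continuous and has nonnegative Fourier coefficients, so it is the sum of its Fourier series.)
We apply this to the lattice $D_d$ of integer vectors with even coordinate sum, which has covolume $2$.

\begin{lemma}\label{lem:lattice}
Let $w(x)=1+\sum_ic_i\cos2\pi\langle x,\xi_i\rangle$ be a finite sum with $c_i\ge0$.
If $w\ge0$ on $D_d$, and $w(x)=0$ for all $x\in D_d$ with $|x|^2=2$, then $L_d\ge1/(2w(0))$.
\end{lemma}
\begin{proof}
Take $r=2$.
All other nonzero vectors of $D_d$ have length at least $2$, so \eqref{eq:poisson} gives
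\[
w(0)f(0)\ge\sum_{x\in D_d}w(x)f(x)\ge\frac{\widehat f(0)}2\ge\frac12.\qedhere
\]
\end{proof}

The weights $w$ below are Li's certificates for odd $d$ and for $d=12$ \cite{li}, rewritten as averages over subsets.
Given a $b$-element subset $S$ of a $2k$-element set, let $q_b$ be the average of $(-1)^{|A\cap S|}$ over all $k$-element subsets $A$.
By symmetry we may fix $A$ and average over $S$ instead, so $\binom{2k}bq_b$ is the coefficient of $t^b$ in $(1-t)^k(1+t)^k$.
Thus
\[
q_b=0\ \text{ for odd }b,\qquad q_{2\ell}=(-1)^\ell\binom k\ell\Big/\binom{2k}{2\ell}.
\]

\begin{proof}[Proof of the second sentence of Theorem~\ref{thm:main}]
For $x\in D_d$, let $S$ be the set of indices $i$ for which $x_i$ is odd, so that $b=|S|$ is even.
Write $x_A=\sum_{i\in A}x_i$, and let $\mathbb E_A$ denote an average over $A$.

For $d\le12$, pad $x$ with zeros to length $12$ and take $w(x)=1+11\,\mathbb E_A\cos\pi x_A$, where $A$ runs over the $6$-element subsets of $\{1,\dots,12\}$.
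Then $w(x)=1+11q_b$, and
\[
(q_0,q_2,\dots,q_{12})=\big(1,-\tfrac1{11},\tfrac1{33},-\tfrac5{231},\tfrac1{33},-\tfrac1{11},1\big).
\]
Lemma~\ref{lem:lattice} applies with $w(0)=12$, giving $L_d\ge\frac1{24}$.

For $d=2k+1$, take
\[
w(x)=1+\frac1d\sum_{j=1}^d\mathbb E_A\Big[k\cos\pi x_A+(k+1)\cos\pi\big(x_A+\tfrac12x_j\big)\Big],
\]
where $A$ runs over the $k$-element subsets of $\{1,\dots,d\}\setminus\{j\}$.
For $x\in D_d$ the bracket equals $(-1)^{|A\cap S|}\varepsilon_j$, where $\varepsilon_j=k+(k+1)\cos(\pi x_j/2)$.
The indices $j\in S$ contribute nothing, because $q_{b-1}=0$.
Hence
\[
w(x)=1+\frac{q_b}d\sum_{j\notin S}\varepsilon_j,\qquad\text{with }\varepsilon_j\in\{d,-1\}\text{ for }j\notin S.
\]
If $b=0$, this shows that $w(x)\ge0$, and also that $w(0)=d+1$.
If $b=2\ell\ge2$, then
\[
|w(x)-1|\le(d-b)|q_b|=\prod_{i=1}^{\ell-1}\frac{2i+1}{2i+1+2(k-\ell)}\le1.
\]
If $|x|^2=2$, then $b=2$ and $\varepsilon_j=d$ for all $j\notin S$, so $w(x)=1+(d-2)q_2=0$.
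Lemma~\ref{lem:lattice} gives $L_d\ge\frac1{2(d+1)}$.
\end{proof}

\begin{remark}
We have not used the discrete reduction theorem of \cite{li}, but Li's proof of it also condenses to one application of \eqref{eq:poisson}.
For an integer $m\ge2r$, define the even function $g(x)=\sum_{n\in\Z^d}f(x+mn)$ on $(\Z/m\Z)^d$.
By \eqref{eq:poisson}, its unitary Fourier transform is $\widehat g(y)=m^{-d/2}\sum_{n\in\Z^d}\widehat f(n+y/m)$, so $\widehat g\ge0$ and $\widehat g(0)\ge m^{-d/2}$.
The sign condition on $f$ gives $g(0)\le f(0)$, and $g(x)\le0$ whenever the shortest representative of $x$ has length at least $r$.
Thus $g$ is feasible for Li's discrete program, with objective value no larger than that of $f$.
\end{remark}

\section{Conclusion and open problems}\label{sec:conclusion}
Numerical optimization \cite{achlt} puts $L_3,\dots,L_7$ at about $0.1862$, $0.1313$, $0.0997$, $0.0808$, and $0.0693$.
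Three spheres in physical space and two in Fourier space therefore come within 2\% of the optimum in each of these dimensions.

The number of variables in a discrete reduction grows like $m^d$ as the grid is refined, whereas $\Phi$ is a function of one variable in every dimension.
It is natural to ask whether Theorem~\ref{thm:dual} can also give printable proofs of the non-sharpness results for $d=10$, 11, 12, and 16 in \cite{epi,ct}, perhaps with a few more spheres.
We also do not know whether the bounds from Theorem~\ref{thm:dual} approach $L_d$ when the numbers of radii and frequencies are allowed to grow, or how quickly they would do so.

\end{document}
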